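\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{assu}{Assumption}
\numberwithin{equation}{section}
\newcommand{\bA}{{\bf A}}\newcommand{\bB}{{\bf B}}\newcommand{\bI}{{\bf I}}
\newcommand{\bM}{{\bf M}}\newcommand{\bQ}{{\bf Q}}\newcommand{\bR}{{\bf R}}
\newcommand{\bT}{{\bf T}}\newcommand{\bX}{{\bf X}}\newcommand{\bP}{{\bf P}}
\newcommand{\br}{{\bf r}}\newcommand{\bw}{{\bf w}}\newcommand{\bx}{{\bf x}}
\newcommand{\tR}{\tilde{\bf R}}
\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}\newcommand{\Pp}{\mathbb P}
\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}\newcommand{\cV}{\mathcal V}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}
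\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Independence Tests of Cram\'er--von Mises Type\\ for High Dimensional Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pan, Gao, Yang and Guo test the independence of many high dimensional vectors by a weighted $L^2$ distance between the characteristic functions of the empirical spectral distribution and of the Marchenko--Pastur law. They find its limit law when the weight has compact support. We show that, for a unimodal weight, a limit law exists if and only if the weight has a finite first moment. At the critical weight $dt/t^2$ the statistic becomes the unsmoothed squared $L^2$ distance between the two distribution functions. We find the limit law of this distance and of the Cram\'er--von Mises statistic, with an explicit centering. The results hold under the null hypothesis and under local alternatives, and require only a finite fourth moment. The main tool is a local Marchenko--Pastur law that is valid on all scales, loses no logarithm in the bulk, and assumes only a variance bound for quadratic forms.
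\end{abstract}

\section{Introduction}
When a panel has about as many series as observations, the sample eigenvalues do not approach the population eigenvalues, and classical tests of independence lose their calibration. Their empirical distribution still has a deterministic limit, and a departure from that limit is evidence of dependence. Let $\bx_1,\dots,\bx_p$ be the columns of an $n\times p$ data matrix $\bX$. We wish to test
\[
\mathbf H_0:\ \bx_1,\dots,\bx_p\text{ are independent}\qquad\text{against}\qquad\mathbf H_1:\ \text{they are not}.
\]
Let $F^{\bA_n}$ be the empirical spectral distribution (ESD) of $\bA_n=\bX^*\bX/n$, and let $F^{c_n}$ be the Marchenko--Pastur (M-P) law with ratio $c_n=p/n$. Denote their characteristic functions by $s_n$ and $s$. Pan, Gao, Yang and Guo (2012) proposed the statistic
\begin{equation}\label{Mn}
M_n=\int|s_n(t)-s(t)|^2\,dU(t).
\end{equation}
Their Theorem 1 gives the limit law of $p^2M_n$, under $\mathbf H_0$ and under local alternatives, when $U$ has compact support.

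Such a weight sees the spectrum only after smoothing at a fixed scale. The classical goodness-of-fit distances involve no smoothing. The choice $dU=dt/t^2$ gives $2\pi\int(F^{\bA_n}-F^{c_n})^2dx$, and integrating $(F^{\bA_n}-F^{c_n})^2$ against the M-P density gives the Cram\'er--von Mises (CvM) statistic. We therefore ask how heavy the tails of $U$ may be, and what the limit is when there is no smoothing at all.

The central limit theorem (CLT) behind (\ref{Mn}) is that of Bai and Silverstein (2004) and Pan and Zhou (2008) for analytic test functions. Less regular functions were treated by Shcherbina (2011) and Najim and Yao (2016), and for Wigner matrices by Sosoe and Wong (2013) and Landon and Sosoe (2022). Cipolloni and Lopatto (2026) showed that the centered counting function of a Wigner matrix with smooth sub-Gaussian entries converges in $H^{-s}$ in the bulk, for every $s>0$. These results lose at least an $\varepsilon$ of regularity, and the CvM statistic lies at the endpoint $s=0$. The closest work is that of Bao and He (2019). For Wigner matrices with all moments finite, they found the limit law of a CvM statistic smoothed at scale $n^{-\alpha}$, $\alpha<1/3$. They conjectured that the unsmoothed statistic has the same fluctuations, and noted that its limit was unknown for both Wigner and covariance matrices.

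This paper answers both questions for sample covariance matrices with a finite fourth moment. Theorem \ref{t1} gives the exact condition on a unimodal weight. Theorem \ref{t2} gives the limit law of the unsmoothed statistics, and so settles the covariance version of the problem of Bao and He.

Both rest on a local law, Theorem \ref{t3}. The local laws of Pillai and Yin (2014), Knowles and Yin (2017), Fan, Ma, Paquette and Wang (2026) and Ma and Misiakiewicz (2026) need high moments and lose a factor that grows with $n$. The last three allow far more general populations than we do. Bounds without logarithms were obtained for independent entries by Cacciapuoti, Maltsev and Schlein (2015) for Wigner matrices, and by Kafetzopoulos and Maltsev (2022) for square covariance matrices with entries truncated at $n^{1/4}$. G\"otze, Naumov and Tikhomirov (2019) treated Wigner matrices under a fourth moment condition. Theorem \ref{t3} needs neither truncation nor independence within a row.

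To prove it we add the rows one at a time, as Marchenko and Pastur (1967) did, and move the spectral parameter along a characteristic. The use of characteristics for local laws follows Huang and Landon (2019) and von Soosten and Warzel (2019). For Theorem \ref{t2} we then derive loop equations on all scales by replacing a single row with a Gaussian one, using the invariance principle of Rotar' (1979) and Mossel, O'Donnell and Oleszkiewicz (2010). On large scales such equations go back to Johansson (1998). On the scale of the eigenvalue spacing we use the theorem of Bourgade and Huang (2026) that they characterize the $\mathrm{Sine}_\beta$ process. Related routes to microscopic loop equations appear in He, Huang and Wang (2026) for regular graphs, and in arXiv:2612.21535 for the edges of covariance matrices.

Section 2 states the results. Section 3 gives two examples of local alternatives, and Section 4 says what remains open. All proofs are in the Appendix.

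\section{Theory and Methodology}

\begin{assu}\label{a1}
The $j$-th row of $\bX$ is $\bw_j^*\bT^{1/2}$. The entries of $\bw_1,\dots,\bw_n$ are i.i.d.\ copies of a fixed random variable $W$ with $\E W=0$, $\E|W|^2=1$ and $\E|W|^4<\infty$. Either $W$ and $\bT$ are real ($\beta=1$), or $W$ is complex with $\E W^2=0$ ($\beta=2$). We put $\nu=\E|W|^4-1-2/\beta$.
\end{assu}
\begin{assu}\label{a2}
$c_n=p/n\to c\in(0,\infty)$.
\end{assu}
\begin{assu}\label{a3}
$\bT=\bT_p$ is a nonrandom nonnegative definite $p\times p$ matrix. With $\Delta=\bT-\bI$, the trace $\tr\Delta^k$ has a finite limit $d_k$ for every $k\ge1$.
\end{assu}

Under $\mathbf H_0$ we take $\bT=\bI$, so that all $d_k$ vanish.

The M-P law $F^c$ has edges $a_\pm=(1\pm\sqrt c)^2$ and an atom $(1-1/c)_+$ at zero. We write the points of $[a_-,a_+]$ as $x=1+c+2\sqrt c\cos\varphi$ with $\varphi\in[0,\pi]$. The M-P density is then $f_c(x)=\sin\varphi/(\pi\sqrt c\,x)$. Let $P_k$ be the polynomial with $P_k(x)=\cos k\varphi$. For $\im z>0$ define $\vt=\vt(z)$ by
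\[
z=1+c+\sqrt c\,(\vt+\vt^{-1}),\qquad|\vt|<1 .
\]
In quantities that depend on $n$, all these objects are taken with $c_n$ in place of $c$. Put
\[
G_n(x)=p\,[F^{\bA_n}(x)-F^{c_n}(x)].
\]

To describe the limits, let $\xi_1,\xi_2,\dots$ be independent Gaussian variables with
\begin{equation}\label{xi}
\E\xi_k=\frac{d_k}{2c^{k/2}}+\Big(\frac1\beta-\frac12\Big)1_{\{k\text{ even}\}}+\frac\nu2\,1_{\{k=2\}},\qquad
\Var\xi_k=\frac k{2\beta}+\frac\nu4\,1_{\{k=1\}} .
\end{equation}
There is a compactly supported random generalized function $\cG$ with $\cG(1)=0$ and $\cG(P_k)=\xi_k$ for all $k\ge1$ (Lemma \ref{lq}). Its Fourier transform is
\begin{equation}\label{S}
S(t)=\cG(e^{it\,\cdot})=2e^{i(1+c)t}\sum_{k\ge1}i^kJ_k(2\sqrt c\,t)\,\xi_k,
\end{equation}
where $J_k$ is the Bessel function.

\begin{thm}\label{t1}
Let Assumptions \ref{a1}--\ref{a3} hold. Let $U$ be a probability distribution on $\R$, and put $U^*(t)=\sup_{|s|\ge t}U([s,s+1])$.

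1) If $\int_0^\infty tU^*(t)\,dt<\infty$, then $p^2M_n$ converges in distribution to $\int|S(t)|^2dU(t)$, which is finite almost surely.

2) If $\int|t|\,dU(t)=\infty$, then $p^2M_n\to\infty$ in probability.

In particular, for unimodal $U$ the statistic $p^2M_n$ has a limit law if and only if $\int|t|\,dU(t)<\infty$.
\end{thm}

Part 1) also covers every $U$ with a finite second moment, since $U^*(t)\le U(\{|s|\ge t-1\})$.

We turn to the unsmoothed statistics. Let $\gamma$ be Euler's constant, $k_1=1-\pi^2/8$ and $k_2=1$. Define
\[
\sigma_n^2(x)=\frac1{\beta\pi^2}\Big(\log\frac{8p\sin^3\varphi}{x}+\gamma+k_\beta\Big)\quad\text{for }x\in(a_-,a_+),
\]
and $\sigma_n^2(x)=0$ elsewhere. For $\im z>0$ put
\[
\cH(z)=-\frac1\pi\im\cG\big(\log(z-\cdot)\big),\qquad \cC(z)=\frac1{\beta\pi^2}\log\frac{|1-\vt^2|}{1-|\vt|^2}.
\]

\begin{thm}\label{t2}
Let Assumptions \ref{a1}--\ref{a3} hold. Let either $\omega_n=\omega\equiv1$, or $\omega_n=f_{c_n}$ and $\omega=f_c$.

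1) We have
\[
p^2\!\int\big(F^{\bA_n}-F^{c_n}\big)^2\omega_n\,dx-\int\sigma_n^2\,\omega_n\,dx\ \xrightarrow{\ D\ }\ R_\omega:=\lim_{\eta\downarrow0}\int\big(\cH^2-\cC\big)(x+i\eta)\,\omega(x)\,dx,
\]
where the limit in $\eta$ exists in probability.

2) Under $\mathbf H_0$, with convergence in $L^2$,
\begin{equation}\label{null}
R_\omega=\lim_{m\to\infty}\frac4{\pi^2}\sum_{j,k\le m}\frac1{jk}\Big(\xi_j\xi_k-\frac{k}{2\beta}1_{\{j=k\}}\Big)\int_{a_-}^{a_+}\sin j\varphi\,\sin k\varphi\ \omega(x)\,dx .
\end{equation}
\end{thm}

\begin{rmk}
For $c_n\le1$ the weight $f_{c_n}$ gives the CvM statistic $p^2\int(F^{\bA_n}-F^{c_n})^2dF^{c_n}$, and the centering is $(\beta\pi^2)^{-1}\log p+O(1)$. The centering does not depend on the law of $W$ within its symmetry class. Given $\nu$, critical values can be simulated from (\ref{null}).
\end{rmk}

\begin{rmk}
Let $H_n$ be the ESD of $\bT$, and let $F^{c_n,H_n}$ be the M-P law with population distribution $H_n$. Pan et al.\ describe a local alternative through the limiting characteristic function of the drift $p(F^{c_n,H_n}-F^{c_n})$. Assumption \ref{a3} describes it through the moments of the drift, which give the first term of (\ref{xi}). We do not require $\bT$ to have a unit diagonal, and their two auxiliary limits $h_1,h_2$ exist automatically.
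\end{rmk}

Finally we state the local law. Write $z=E+i\eta$, $\bR(z)=(\bA_n-z)^{-1}$, $D(z)=\int(x-z)^{-1}dG_n(x)$ and
\[
b(z)=1+\sqrt{c_n}\,\vt(z),\qquad\Pi(z)=(b(z)\bT-z)^{-1},\qquad \ell(E)=\log\Big(e+\frac1{\dist(E,\{a_-,a_+\})}\Big).
\]

\begin{thm}\label{t3}
Let $K\ge1$. Let the rows of $\bX$ be $\bw_j^*\bT^{1/2}$, where the $\bw_j$ are independent, $\E\bw_j\bw_j^*=\bI$, and $\Var(\bw_j^*\bB\bw_j)\le K\|\bB\|_F^2$ for all complex matrices $\bB$. Suppose that $K^{-1}\le c_n\le K$ and $|\tr\Delta|+\|\Delta\|_F\le K$. There is $C=C(K)$ such that, for all nonrandom $\bB$ with $\|\bB\|\le1$ and all $|E|\le K$, $0<\eta\le1$, $u\ge1$,
\[
\Pp\Big(\eta\,\big|\tr\bB\big(\bR(z)-\Pi(z)\big)\big|>C\ell(E)^4u\Big)\le Ce^{-u}.
\]
The same bound holds for $\eta|D(z)|$.
\end{thm}

The hypotheses of Theorem \ref{t3} follow from Assumptions \ref{a1}--\ref{a3}.

\section{Applications to local cross-sectional dependence}

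\noindent{\bf Example 3.1.} Let $\bT$ be the correlation matrix of an MA(1) sequence with coefficient $\theta/\sqrt p$. Then $d_2=2\theta^2$ and all other $d_k$ vanish. The limits in Theorems \ref{t1} and \ref{t2} are obtained from the null limits by adding $\theta^2/c$ to $\xi_2$.
\medskip

\noindent{\bf Example 3.2.} Let all correlations equal $\theta/p$, with $\theta>0$. Then $d_1=0$ and $d_k=\theta^k$ for $k\ge2$. Both theorems apply for every $\theta$, including the range $\theta>\sqrt c$ in which an eigenvalue separates from the bulk.

\section{Conclusions}
For unimodal weights, the limit theorem of Pan et al.\ holds exactly when the weight has a finite first moment. At the critical weight it survives after an explicit logarithmic centering. We have not treated irregular weights that have a finite first moment but violate the condition of Theorem \ref{t1}, part 1), such as sparse atomic weights. These call for bounds on $\E|s_n(t)-s(t)|^2$ at individual large $t$, whereas ours are averaged over $t$. We have not treated Wigner matrices either. Theorem \ref{t2} uses the recent preprint of Bourgade and Huang (2026), while Theorems \ref{t1} and \ref{t3} do not.

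\section{Appendix}
\noindent{\bf A.1 \ Some useful lemmas}
\medskip

\begin{lem}[Pan and Zhou (2008), Theorem 1.4; Wang and Yao (2013), Proposition A.1]\label{clt}
Under Assumptions \ref{a1}--\ref{a3}, the variables $p\int P_k\,d(F^{\bA_n}-F^{c_n,H_n})$, $k\ge1$, converge jointly to independent Gaussian variables. Their means and variances are given by (\ref{xi}) with $d_k=0$.
\end{lem}

The first reference gives the CLT, and the second evaluates its parameters for $\bT=\bI$. In general the parameters depend on $\bT$ only through the limits of $H_n$ and of averages $p^{-1}\sum_i\phi_1(\bT)_{ii}\phi_2(\bT)_{ii}$ with smooth $\phi_1,\phi_2$. These limits are the same as for $\bT=\bI$, because $\|\Delta\|_F$ is bounded.

An analytic map of the upper half-plane into its closure is called \emph{particle-generated} if the measure in its Nevanlinna representation is a locally finite sum of unit masses. It is extended to the lower half-plane by reflection.

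\begin{lem}[Bourgade and Huang (2026), bulk characterization theorem]\label{bh}
Let $\beta\in\{1,2\}$, and let $\hat s$ be a random particle-generated function whose values have all moments. Suppose that, for all $m\ge0$ and all nonreal $\zeta_0,\dots,\zeta_m$,
\begin{equation}\label{bhl}
\E\Big[\Big(\hat s(\zeta_0)^2+1+\big(\tfrac2\beta-1\big)\hat s'(\zeta_0)\Big)\prod_{j=1}^m\hat s(\zeta_j)\Big]
+\frac2\beta\sum_{j=1}^m\E\Big[\partial_{\zeta_j}\frac{\hat s(\zeta_0)-\hat s(\zeta_j)}{\zeta_0-\zeta_j}\prod_{l\ne0,j}\hat s(\zeta_l)\Big]=0 .
\end{equation}
Then the poles of $\hat s$ form the $\mathrm{Sine}_\beta$ process with intensity $1/\pi$.
\end{lem}

\begin{lem}[See Mehta (2004)]\label{ff}
Let $(x_j)$ be the $\mathrm{Sine}_\beta$ process with unit intensity, let $\phi\in L^1\cap L^2$, and put $\hat\phi(\tau)=\int\phi(x)e^{-2\pi i\tau x}dx$. Then $\Var\sum_j\phi(x_j)=\int|\hat\phi(\tau)|^2\cK_\beta(|\tau|)\,d\tau$. Here $\cK_2(\tau)=\min(\tau,1)$, while $\cK_1(\tau)=2\tau-\tau\log(1+2\tau)$ for $\tau\le1$ and $\cK_1(\tau)=2-\tau\log\frac{2\tau+1}{2\tau-1}$ for $\tau\ge1$.
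\end{lem}

Put $\cV(y)=4\pi^2y^2\int_0^\infty\cK_\beta(\tau)e^{-4\pi y\tau}d\tau$. Since $\cK_\beta\le1$ and $\cK_\beta(\tau)=2\tau/\beta+O(\tau^2)$,
\begin{equation}\label{V1}
\cV(y)\le C\min(y,1),\qquad|\cV(y)-1/(2\beta)|\le C/y .
\end{equation}
Direct integration gives $\frac\beta2\int_\varepsilon^\infty\cK_\beta(\tau)\tau^{-2}d\tau=\log(1/\varepsilon)+k_\beta+o(1)$ as $\varepsilon\to0$. This is the constant in the classical formula for the number variance. Hence, as $L\to\infty$,
\begin{equation}\label{V2}
\int_0^\infty\min(y,L)\frac{\cV(y)}{y^2}\,dy=\frac14\int_0^\infty\cK_\beta(\tau)\frac{1-e^{-4\pi L\tau}}{\tau^2}\,d\tau=\frac{\log(4\pi L)+\gamma+k_\beta}{2\beta}+o(1).
\end{equation}

We also use three standard facts.
\begin{itemize}
\item Under Assumptions \ref{a1}--\ref{a3} there is a constant $\rho$ such that $dG_n$ is supported in $[-\rho,\rho]$ with probability tending to one (Bai and Silverstein (2010), Theorem 5.8).
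\item A martingale with increments bounded by $1$ and predictable variance at most $1$ has maximal modulus at most $Cu$, outside an event of probability $Ce^{-u}$, for $u\ge1$ (Freedman (1975)).
\item If $Z$ is the squared norm of a Gaussian element of a Hilbert space and $\E Z>0$, then $\Pp(Z\le\varepsilon\,\E Z)\le C\sqrt\varepsilon$ (Carbery and Wright (2001)).
\end{itemize}

\medskip
\noindent{\bf A.2 \ Proofs of main theorems}
\medskip

We write $\bA=\bA_n$, and $c$ for $c_n$ until a limit is taken. The constants $C$ and $\delta>0$ may change from line to line. Put $g(z)=c\int(x-z)^{-1}dF^c(x)$, so that $D=\tr\bR-ng$. The M-P equation says that $g$ is a root of
\[
\mathcal P_z(s)=(c+zs)(1+s)-s .
\]
With $v=-\im b$, it yields
\begin{equation}\label{ids}
\begin{gathered}
b=\frac1{1+g},\qquad g=\frac c{b-z},\qquad (bg)^2=c\vt^2,\qquad zg=1-c-b,\\
v=|b|^2\im g,\qquad|\vt|^{-2}=1+\frac\eta v,\qquad c(\vt^{-1}-\vt)^2=(z-a_-)(z-a_+).
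\end{gathered}
\end{equation}
In particular, $zg$ is bounded and $|b|\im g\le1$.

\begin{proof}[Proof of Theorem \ref{t3}]
By continuity we may assume that $\bT$ is invertible. Fix $z$, write $\ell=\ell(E)$, and let $\Lambda=1+K\ge\|\bT\|$. For $0\le k\le n$ and $\im\zeta>0$ define
\[
\bQ_k(\zeta)=\Big(\frac1n\sum_{j\le k}\bw_j\bw_j^*-z\bT^{-1}+\frac{i\eta}\Lambda-\zeta\Big)^{-1},\qquad
f_k(\zeta)=\frac1n\tr\bB\bQ_k(\zeta).
\]
Write $g_k$ for $f_k$ when $\bB=\bI$. The matrix $\im\bQ_k$ dominates both $(\im\zeta)\bQ_k\bQ_k^*$ and $(\im\zeta)\bQ_k^*\bQ_k$. Hence $g_k$ maps the upper half-plane into itself, and
\begin{equation}\label{der}
|f_k'|\le\frac{\|\bQ_k\|_F^2}n\le\frac{\im g_k}{\im\zeta},\qquad|f_k''|\le\frac{2\im g_k}{(\im\zeta)^2}.
\end{equation}
We follow the points $\zeta_k=i\eta/\Lambda-(1-k/n)b$, for which
\[
\bQ_0(\zeta_0)=\bT^{1/2}\Pi\bT^{1/2},\qquad\bQ_n(\zeta_n)=\bT^{1/2}\bR\bT^{1/2}.
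\]
Put
\[
\eta_k=\im\zeta_k,\qquad N_k=n\eta_k\im g,\qquad\theta_k=\frac v{n\eta_k}=1-\frac{\eta_{k+1}}{\eta_k},\qquad\alpha_k=\frac1{\vt^{-2}-k/n}.
\]
Then $\theta_k\le1/N_k$ and $|b|/n\le\eta_k/N_k$. By (\ref{ids}) we have $|\vt^{-2}-1|\ge\dist(E,\{a_\pm\})/\sqrt c$. Also $3|\vt^{-2}-s|\ge|\vt^{-2}-1|+1-s$ for $s\in[0,1]$. Together with $|\vt|^{-2}=1+\eta/v$, this gives
\begin{equation}\label{al}
|\alpha_k|/n\le\theta_k,\qquad\sum_{k<n}|\alpha_k|/n\le C\ell .
\end{equation}
We shall control the two errors
\[
\varepsilon_k=g_k(\zeta_k)-g,\qquad\varepsilon_k'=g_k'(\zeta_k)-\alpha_k/b^2,
\]
in the normalized form $x_k=n\eta_k|\varepsilon_k|$ and $y_k=n\eta_k^2|\varepsilon_k'|$.

\emph{Step 1: initial values.} Let $\psi(\tau)=1/(b-z/\tau)$. For $0<\tau\le\Lambda$ we have $|\psi(\tau)|\le1/\eta_0$ and $\psi(\tau)=\psi(1)-(1-1/\tau)(zg/c)\psi(\tau)$. Therefore
\[
\psi(\tau)=\psi(1)\big(1-(\tau-1)zg/c\big)+O\big((\tau-1)^2/\eta_0\big),\qquad\psi(1)=g/c .
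\]
For $\tau<1/2$ this is trivial. Sum this expansion and its square over the eigenvalues of $\bT$, and use $|\tr\Delta|+\|\Delta\|_F\le K$. We obtain $x_0+y_0\le C$. Treating $\psi(\tau)/\tau$ in the same way, we find
\begin{equation}\label{pi}
|\tr\bT\Pi-ng|+|\tr\Pi-ng|\le C/\eta .
\end{equation}
So the claim about $D$ follows from the case $\bB=\bI$ of the main claim.

\emph{Step 2: adding one row.} In Steps 2 and 3 we assume that $N_n\ge C_0\ell^4u$, where $C_0$ is large. Let $\E_k$ denote expectation given $\bw_1,\dots,\bw_k$, and suppose that $x_k\le N_k/2$, that is, $|\varepsilon_k|\le\im g/2$. By the Schwarz--Pick lemma, $\im g_k(\zeta)\asymp\im g$ and $|1+g_k(\zeta)|\asymp1/|b|$ on the disc $|\zeta-\zeta_k|\le3\eta_k/4$. On this disc put
\[
h=\frac1n\bw_{k+1}^*\bQ_k\bw_{k+1},\qquad\tilde h=\frac1n\bw_{k+1}^*\bQ_k\bB\bQ_k\bw_{k+1},\qquad X=\frac{\tilde h}{1+h}.
\]
The rank one resolvent formula gives $f_{k+1}-f_k=-X/n$. Since $|\tilde h|\le\im h/\im\zeta$, we have $|X|\le C/\eta_k$ surely. Moreover $\E_kh=g_k$ and $\E_k\tilde h=f_k'$. By (\ref{der}), the conditional variances of $bh$ and $\eta_kb\tilde h$ are at most $C\theta_k$. Now use the identity
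\[
X-\frac{f_k'}{1+g_k}=\frac{(\tilde h-f_k')-X(h-g_k)}{1+g_k}.
\]
It shows that the left side has conditional second moment at most $C\theta_k/\eta_k^2$. Its conditional mean is $-\mathrm{Cov}_k(X,h)/(1+g_k)=O(\theta_k/\eta_k)$.

Next shift $\zeta$ by $b/n$. By (\ref{der}), the Taylor remainder of $f_k$ and the change in $f_k'/(n(1+g_k))$ are both $O(|b|^2\im g/(n\eta_k)^2)=O(\theta_k/(n\eta_k))$. Thus, for $|\zeta-\zeta_k|\le\eta_k/2$,
\begin{equation}\label{step}
f_{k+1}(\zeta+b/n)-f_k(\zeta)=\frac{f_k'(\zeta)}n\Big(b-\frac1{1+g_k(\zeta)}\Big)+e_k(\zeta),
\end{equation}
where $e_k$ is analytic and
\[
|e_k|\le\frac C{n\eta_k},\qquad|\E_ke_k|\le\frac{C\theta_k}{n\eta_k},\qquad\E_k|e_k|^2\le\frac{C\theta_k}{(n\eta_k)^2}.
\]
By Cauchy's formula, $\eta_ke_k'(\zeta_k)$ obeys the same three bounds. If $x_k>N_k/2$, we set $e_k=0$.

On each block $2^l\le\eta_k/\eta_n<2^{l+1}$ we have $\sum\theta_k\le2$. Apply Freedman's inequality on this block at level $u(1+l)$, and sum over $l$. With probability at least $1-Ce^{-u}$ we get, for all $k\le n$,
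\begin{equation}\label{noise}
\Big|\sum_{j<k}e_j(\zeta_j)\Big|+\eta_k\Big|\sum_{j<k}e_j'(\zeta_j)\Big|\le\frac{Cu_k}{n\eta_k},\qquad u_k=u\Big(1+\log\frac{\eta_k}{\eta_n}\Big),
\end{equation}
both for the given $\bB$ and for $\bB=\bI$. We work on this event.

\emph{Step 3: stability.} We prove by induction on $k$ that
\begin{equation}\label{ind}
x_k\le C\ell^2u_k,\qquad y_k\le C\ell^4u_k,\qquad(x_k+y_k)/N_k\le\tfrac12(\eta_n/\eta_k)^{1/2}.
\end{equation}
The constants $C$ will not depend on $C_0$, so the third bound follows from the first two when $C_0$ is large.

Suppose (\ref{ind}) holds for all $j<k$. Evaluate (\ref{step}) and its derivative at $\zeta_j$, with $\bB=\bI$. We have $1/(1+g_j(\zeta_j))=b/(1+b\varepsilon_j)$ with $|b\varepsilon_j|\le x_j/N_j$, and $\alpha_{j+1}-\alpha_j=\alpha_j\alpha_{j+1}/n$. Using (\ref{der}) and (\ref{al}), we obtain
\begin{align*}
\varepsilon_{j+1}-\varepsilon_j&=\Big[\frac{\alpha_j}n+O\Big(\theta_j\frac{x_j+y_j}{N_j}\Big)\Big]\varepsilon_j+e_j(\zeta_j),\\
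\varepsilon_{j+1}'-\varepsilon_j'&=\Big[\frac{2\alpha_j}n+O\Big(\theta_j\frac{y_j}{N_j}\Big)\Big]\varepsilon_j'+e_j'(\zeta_j)+O\Big(\frac{\theta_j(1+x_j)}{n\eta_j^2}\Big).
\end{align*}
We use the following form of Gronwall's inequality. If $a_{j+1}-a_j=\lambda_ja_j+\mu_j$ and $|a_0+\sum_{i<j}\mu_i|\le A_j$ for $j\le k$, then
\[
|a_k|\le A_k+\sum_{j<k}|\lambda_j|A_j\prod_{j<i<k}(1+|\lambda_i|).
\]
Number the two recursions by $m=1,2$, and put $t_j=\log(\eta_j/\eta_k)$. In both, $|\lambda_j|\le C\theta_j$. The induction hypothesis gives $\sum_{j<k}\theta_j(x_j+y_j)/N_j\le C$. By (\ref{al}), the product is therefore at most $C\exp(m\min(t_j,C\ell))$. Also $u_j\le u_k(1+t_j)$ and
\[
\sum_{j<k}\theta_j(1+t_j)\,e^{-m(t_j-C\ell)_+}\le C\ell^2 .
\]
In the first recursion we may take $A_j=Cu_j/(n\eta_j)$, by Step 1 and (\ref{noise}). This gives $x_k\le C\ell^2u_k$. In the second we may then take $A_j=C\ell^2u_j/(n\eta_j^2)$, which gives $y_k\le C\ell^4u_k$. The induction is complete.

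Summing (\ref{step}) for the given $\bB$, we conclude that
\[
|f_n(\zeta_n)-f_0(\zeta_0)|\le C\sum_{k<n}\theta_k|\varepsilon_k|+\frac{Cu}{n\eta}\le\frac{C\ell^2u}{n\eta}.
\]
Let $\bP$ be the spectral projection of $\bT$ onto $[1/2,\infty)$, and apply this bound to $\frac12\bT^{-1/2}\bP\bB\bP\bT^{-1/2}$. It controls $\tr\bP\bB\bP(\bR-\Pi)$. The matrix $\bB-\bP\bB\bP$ has bounded rank and norm, so it contributes $O(1/\eta)$. This proves the theorem when $N_n\ge C_0\ell^4u$.

\emph{Step 4: the remaining values of $\eta$.} The function $N(y)=ny\im g(E+iy)$ is increasing, and $N(1)\ge n/C$. Suppose that $N(\eta)<\Lambda C_0\ell^4u$. If also $N(1)\le\Lambda C_0\ell^4u$, the trivial bound $\eta|\tr\bB(\bR-\Pi)|\le2p$ suffices. Otherwise choose $y\in(\eta,1)$ with $N(y)=\Lambda C_0\ell^4u$. By linearity we may assume $0\le\bB\le\bI$. Then $\tr\bB\bR$ and $\tr\bB\Pi$ are Stieltjes transforms of positive measures. Any such transform $\phi$ satisfies $|\phi'(E+is)|\le y\im\phi(E+iy)/s^2$ for $s\le y$, and hence
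\[
\eta\,|\phi(E+i\eta)-\phi(E+iy)|\le y\im\phi(E+iy).
\]
For $\phi=\tr\bB\Pi$ the right side is at most $N(y)+C$, by (\ref{pi}). For $\phi=\tr\bB\bR$ it is at most $C\ell^4u$, by the case already proved at $E+iy$. The theorem follows.
\end{proof}

From now on Assumptions \ref{a1}--\ref{a3} are in force. For $0<\kappa\le1$ let $I_\kappa=[a_-+\kappa,a_+-\kappa]$ and $O_\kappa=\R\setminus[a_--\kappa,a_++\kappa]$. Put $S_n(t)=p(s_n(t)-s(t))$, and let $\Omega$ be the probability space.

\begin{lem}\label{lq}
For $q\ge2$, $0<\eta\le1$ and $L\ge1$,
\begin{gather}
\|\eta D(\cdot+i\eta)\|_{L^q(O_\kappa\times\Omega)}\le C_q\kappa^{-3}\eta^{1/q},\qquad\|\eta D(\cdot+i\eta)\|_{L^q(\R\times\Omega)}\le C_q,\label{Lq}\\
\E\int_{-L}^L|S_n(t)|^2dt\le CL^2 .\label{ramp}
\end{gather}
Moreover, $dG_n$ converges in distribution in the Sobolev space $H^{-3}(\R)$ to a limit $\cG$. It is supported in $[-\rho,\rho]$, and satisfies $\cG(1)=0$ and $\cG(P_k)=\xi_k$.
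\end{lem}

\begin{proof}
All powers of $\ell$ are locally integrable. So the Helffer--Sj\"ostrand formula and Theorem \ref{t3} give $\|\int\phi\,dG_n\|_{L^q(\Omega)}\le C_q\|\phi\|_{C^2}$ for $\phi$ supported in a fixed interval.

Let $0\le\psi\le1$ be a smooth cutoff that equals $1$ on $[a_-,a_+]$ and vanishes on $O_{\kappa/2}$. For $E\in O_\kappa$, the part of $D(z)$ coming from $\psi\,dG_n$ has $L^q(\Omega)$ norm at most $C_q\kappa^{-3}/(1+|E|)$. The measure $(1-\psi)\,dG_n$ is nonnegative, because $\bA$ has at least $p-n$ zero eigenvalues. Its mass $-\int\psi\,dG_n$ has $L^q(\Omega)$ norm at most $C_q\kappa^{-2}$. The Stieltjes transform of a unit mass has $L^q(dE)$ norm at most $C\eta^{1/q-1}$. This proves the first bound in (\ref{Lq}). The second follows from the first with $\kappa=1$ and from Theorem \ref{t3}. Plancherel's theorem gives $\int|D(E+i\eta)|^2dE=\pi\int|S_n(t)|^2e^{-2\eta|t|}dt$, and $\eta=1/L$ yields (\ref{ramp}).

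By (\ref{ramp}), $\E\|dG_n\|_{H^{-2}}^2$ is bounded. The support lies in $[-\rho,\rho]$ with probability tending to one, so $dG_n$ is tight in $H^{-3}$. A compactly supported limit is determined by its values on polynomials. In view of Lemma \ref{clt}, it remains to compute the drift.

Let $\tau_i$ be the eigenvalues of $\bT$. The companion Stieltjes transform of $F^{c_n,H_n}$ solves $z=-1/\underline m+n^{-1}\sum_i\tau_i/(1+\tau_i\underline m)$. For large $|z|$, this is an $O(1/n)$ perturbation of the equation for $\bT=\bI$, whose solution is $\underline m=-b/z$. Linearizing and integrating in $z$, we get
\[
p\int\log(z-x)\,d(F^{c_n,H_n}-F^{c_n})=\sum_i\log\frac{1+\tau_i\underline m}{1+\underline m}+O(n^{-1})=\sum_i\log\Big(1-\frac{(\tau_i-1)\vt}{\sqrt c}\Big)+O(n^{-1}).
\]
On the other hand,
\begin{equation}\label{log}
\log(z-x)=\log(\sqrt c/\vt)-2\sum_{k\ge1}\vt^kP_k(x)/k .
\end{equation}
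Comparing coefficients shows that $p\int P_k\,d(F^{c_n,H_n}-F^{c_n})\to d_k/(2c^{k/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{lq}, $\int_{|t|\le L}|S_n|^2dU$ converges in distribution to $Z_L=\int_{|t|\le L}|S|^2dU$ for each $L$.

1) On the event that $dG_n$ is supported in $[-\rho,\rho]$, we have $S_n=S_n*\phi$ for a fixed Schwartz function $\phi$. Hence $|S_n|^2\le C|S_n|^2*|\phi|$ on this event. For $L\ge2$,
\[
\int_{L\le|t|<2L}|\phi(t-s)|\,dU(t)\le CU^*(L-1)\min\big(1,(L/|s|)^3\big).
\]
By (\ref{ramp}), the expectation of $\int_{L\le|t|<2L}|S_n|^2dU$ over this event is at most $CL^2U^*(L-1)$. This is summable over dyadic $L$. So the tails are small in probability, uniformly for large $n$, and part 1) follows.

2) Let $x=2\sqrt c\,|t|$. The Jacobi--Anger expansion gives $\sum_{k\ge1}k^2J_k(x)^2=x^2/4$ and $\sum_{k\ge1}k^4J_k(x)^2\le C(x^2+x^4)$. By H\"older's inequality, $\sum_{k\ge1}kJ_k(x)^2\ge x/C$ for $x\ge1$. Thus (\ref{S}) gives $\E|S(t)|^2\ge|t|/C-C$, and $\E Z_L\to\infty$. By the Carbery--Wright inequality, $Z_L\to\infty$ in probability. Since $p^2M_n\ge\int_{|t|\le L}|S_n|^2dU$ for every $L$, part 2) follows.

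If $U$ is unimodal, it has a monotone density $U'$ on each side of its mode. Then $U^*(t)\le U'(t)+U'(1-t)$ for large $t$, so a finite first moment implies the condition of part 1).
\end{proof}

Theorem \ref{t2} needs three more lemmas. In them $\kappa$ is small, $1/n\le\eta\le\kappa^2$ and $N=n\eta$. We write $X\lesssim Y$ for $|X|\le C\kappa^{-C}Y$. If $\re z\in I_{\kappa/4}$ and $0<|\im z|\le1$, then $|g|$, $|g'|$, $1/|\im g|$, $\|\Pi\|$ and all moments of $|\im z|\,|D(z)|$ are $\lesssim1$.

Let $\br_j=n^{-1/2}\bT^{1/2}\bw_j$, so that $\bA=\sum_j\br_j\br_j^*$. Let $\tR(z)$ be the resolvent of $\tilde\bA=\bA-\br_n\br_n^*$. The difference $\bR-\tR$ has rank one and norm at most $2/|\im z|$, so Theorem \ref{t3} also holds for $\tR$. The cost of replacing the last row by a Gaussian one will be measured by
\[
\hat\chi(z)^2=\sum_{\bM\in\{\tR(z),\,\eta\tR(z)^2\}}\Big(|\eta\tr\Delta\bM|^2+\frac\eta n\|\Delta\bM\|_F^2+\frac\eta n\sum_i|\bM_{ii}|^2\Big),\qquad\chi(z)^2=\E\hat\chi(z)^2 .
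\]

\begin{lem}\label{chi}
For each fixed nonreal $\zeta$, $\int_{I_\kappa}\chi(E+\eta\zeta)^2dE\lesssim\eta^{1/2}$.
\end{lem}

\begin{proof}
By Cauchy's formula it suffices to treat $\bM=\tR(E+iy)$ with $y\asymp\eta$ and $E\in I_{\kappa/2}$. For the second term, $\int_\R\|\Delta\tR\|_F^2\,dE=\pi\|\Delta\|_F^2/y$, so its contribution is $O(1/n)$.

For the first term, write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ carries the eigenvalues of modulus larger than $\eta^{1/4}$. The trace norm of $\Delta_1$ is $O(\eta^{-1/4})$. So $\tr\Delta_1\tR$ is the Stieltjes transform of a signed measure of total variation $O(\eta^{-1/4})$, and $\int|\eta\tr\Delta_1\tR|^2dE\le C\eta^{1/2}$. Theorem \ref{t3} gives $\E|\eta\tr\Delta_2(\tR-\Pi)|^2\lesssim\eta^{1/2}$. Finally, $\Pi=(\bI-b\Delta\Pi)/(b-z)$ shows that $\tr\Delta_2\Pi\lesssim|\tr\Delta_2|+\|\Delta\|_F^2\lesssim\eta^{-1/4}$.

For the third term, put $y_1=\max(\eta,n^{-1/2})\le\eta^{1/2}$. Apply Theorem \ref{t3} to diagonal matrices $\bB$ with entries $\pm1$, and average over the signs. For $x\in I_{\kappa/4}$ this gives
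\[
\sum_i\E|\tR_{ii}(x+iy_1)|^2\lesssim n+y_1^{-2}\lesssim n .
\]
Let $\mu_i$ be the spectral measure of $\tilde\bA$ at the $i$-th coordinate vector, restricted to $I_{\kappa/4}$. The rest of this measure contributes $\lesssim1$ to $\tR_{ii}(E+iy)$. Cover $I_{\kappa/4}$ by $O(1/y_1)$ disjoint intervals $\mathcal J$ of length $y_1$. Since $\mu_i(\mathcal J)\le2y_1\im\tR_{ii}(x+iy_1)$ for $x\in\mathcal J$, we have $\sum_{i,\mathcal J}\E\mu_i(\mathcal J)^2\lesssim ny_1$. It remains to note that
\[
\eta\int\Big|\int\frac{d\mu_i(x)}{x-E-iy}\Big|^2dE\le C\iint\frac{\eta^2\,d\mu_i(x)\,d\mu_i(x')}{(x-x')^2+\eta^2}\le C\sum_{\mathcal J}\mu_i(\mathcal J)^2 .\qedhere
\]
\end{proof}

\begin{lem}[Loop equations on all scales]\label{loop}
Let $z_0,\dots,z_m$ satisfy $\re z_j\in I_\kappa$ and $|\im z_j|\asymp\eta$, and let $|z_j-z_0|\ge\eta/C$ for $j\ge1$. Put $\bR_j=\bR(z_j)$, $s_j=n^{-1}\tr\bR_j$ and $Y_j=\eta D(z_j)$. For every fixed polynomial $\Phi=\Phi(Y_1,\dots,Y_m)$ there is $\delta\in(0,1)$ such that
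\begin{equation}\label{le}
\E\Big[\Big(N\mathcal P_{z_0}(s_0)+\big(\tfrac2\beta-1\big)\frac\eta n\tr\bA\bR_0^2\Big)\Phi+\frac2\beta\sum_{j=1}^m\frac{\eta^2}n\tr(\bA\bR_0\bR_j^2)\,\partial_j\Phi\Big]\lesssim\sum_{j=0}^m\big(\chi(z_j)^\delta+\chi(z_j)\big).
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: an exact identity for a Gaussian row.} For a vector $\br$, form $\bR_j$, $s_j$ and $Y_j$ from the matrix $\tilde\bA+\br\br^*$, and put
\[
\Theta(\br)=\Big(N\big[(1+s_0)\br^*\bR_0\br-s_0\big]+\big(\tfrac2\beta-1\big)\eta\,\br^*\bR_0^2\br\Big)\Phi+\frac2\beta\sum_{j=1}^m\eta^2\,\br^*\bR_0\bR_j^2\br\ \partial_j\Phi .
\]
Since the rows are exchangeable, $\E\Theta(\br_n)$ is the left side of (\ref{le}). Let $\br'=n^{-1/2}\bw'$, where $\bw'$ is an independent standard Gaussian vector, real or complex according to $\beta$. Gaussian integration by parts in $\E[\br'^*\bR_0\br'\,\Phi]$ gives $\E\Theta(\br')=0$. Indeed, for $\beta=1$,
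\[
\mathrm{div}_\br(\bR_0\br)=(1-\br^*\bR_0\br)\tr\bR_0-\br^*\bR_0^2\br,\qquad\nabla_\br\tr\bR_j=-2\bR_j^2\br .
\]
For $\beta=2$ the term $\br^*\bR_0^2\br$ and the factor $2$ are absent. We must therefore compare $\br=\br_n$ with $\br=\br'$.

Put $h_j=\br^*\tR(z_j)\br$, $h_j'=\br^*\tR(z_j)^2\br$ and $\tilde Y_j=\eta(\tr\tR(z_j)-ng(z_j))$. Then
\begin{gather*}
\br^*\bR_j\br=1-\frac1{1+h_j},\qquad\br^*\bR_j^2\br=\frac{h_j'}{(1+h_j)^2},\qquad Y_j=\tilde Y_j-\frac{\eta h_j'}{1+h_j},\\
s_0=g(z_0)+\frac{Y_0}N,\qquad\bR_0\bR_j^2=\frac{\bR_0-\bR_j}{(z_0-z_j)^2}-\frac{\bR_j^2}{z_0-z_j}.
\end{gather*}
So $\Theta/N$ is a polynomial, with coefficients $\lesssim1$, in the $\tilde Y_j$, the bounded quantities $\eta h_j'/(1+h_j)$, and the $1/(1+h_j)$. It has degree at most one in the last group. With $Z=1+\sum_j|\tilde Y_j|$ and $\Gamma=\max_j|1+h_j|^{-1}$, we get $\Theta/N\lesssim Z^C(1+\Gamma)$. All moments of $Z$ are $\lesssim1$.

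Given $\tilde\bA$, the quantity $\Theta$ is a function of the forms $\br^*\bM\br$, where $\bM$ ranges over the matrices $\tR(z_j)$ and $\eta\tR(z_j)^2$. These matrices are normal and satisfy
\begin{equation}\label{M}
|\tr\bM|/n\lesssim1+Z/N,\qquad\|\bM\|_F^2/n^2\lesssim Z/N .
\end{equation}

\emph{Step 2: removing the singularities.} For both choices of $\br$ we claim that there is $L_0\lesssim1$ with
\begin{equation}\label{tail}
\Pp(\Gamma>t)\lesssim(Nt)^{-2}\qquad(t\ge L_0).
\end{equation}
Let $\bB\ge0$ be a nonrandom matrix. The diagonal part of $\bw^*\bB\bw$ is a sum of independent nonnegative terms. Using $e^{-x}\le1-x+x^2/2$, we see that it falls below $\frac34\tr\bB$ with probability at most $\exp(-(\tr\bB)^2/(C\|\bB\|_F^2))$. The off-diagonal part has fourth moment at most $C\|\bB\|_F^4$, by two applications of Burkholder's inequality. Hence
\[
\Pp\big(\bw^*\bB\bw<\tfrac12\tr\bB\big)\le C\big(\|\bB\|/\tr\bB\big)^2 .
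\]
Let $E=\re z_j$ and $|\im z_j|\le y\le1$. Conditionally on $\tilde\bA$, take $\bB=n^{-1}\bT^{1/2}\im\tR(E+iy)\bT^{1/2}$, omitting $\bT$ when $\br=\br'$. Then $\|\bB\|\le C/(ny)$. By Theorem \ref{t3} and (\ref{pi}), $\tr\bB\ge\frac12\im g(E+iy)$ outside an event of probability $\lesssim(ny)^{-2}$. Therefore
\[
\Pp\big(\im\br^*\tR(E+iy)\br<\tfrac14\im g(E+iy)\big)\lesssim(ny)^{-2}.
\]
Also $|1+h_j|\ge|\im h_j|\ge(|\im z_j|/y)\im\br^*\tR(E+iy)\br$. The choice $y=t|\im z_j|/L_0$ proves (\ref{tail}) as long as $y\le1$. This is enough, because $|1+h_j|^{-1}\le|z_j|/|\im z_j|$ surely.

By (\ref{M}) and the variance bound, after increasing $L_0$, the conditional second moment of $(|\br^*\bM\br|-L_0/2)_+$ is $\lesssim Z^2/N$. For $L\ge L_0$, multiply $\Theta/N$ by a smooth cutoff in the forms $\br^*\bM\br$. We let the cutoff equal $1$ when $\Gamma\le L$ and all $|\br^*\bM\br|\le L$, and vanish when one of these bounds fails by a factor $2$. Call the product $\Psi$. Its derivatives up to order three are $\lesssim(LZ)^C$. By H\"older's inequality and (\ref{tail}),
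\begin{equation}\label{cut}
\E|\Theta/N-\Psi|\lesssim\big(\E\,\Gamma^{3/2}1_{\{\Gamma>L\}}\big)^{2/3}+L\,\E Z^C1_{\{\max_\bM|\br^*\bM\br|>L\}}\lesssim N^{-1}L^{-1/3}.
\end{equation}

\emph{Step 3: replacing the row.} Condition on $\tilde\bA$, and put $\hat\chi=\sum_j\hat\chi(z_j)$. With $\bw=\bw_n$ or $\bw=\bw'$, write
\[
\br^*\bM\br=\frac{\tr\bM}n+O_\bM+Q_\bM,\qquad O_\bM=\frac1n\sum_{i\ne k}\bM_{ik}\bar w_iw_k .
\]
For $\br=\br_n$,
\[
nQ_\bM=\sum_i\bM_{ii}(|w_i|^2-1)+\bw^*(\bT^{1/2}\bM\bT^{1/2}-\bM)\bw,
\]
and for $\br=\br'$ the last term is absent. Since $\bM$ is normal, $\|\bT^{1/2}\bM\bT^{1/2}-\bM\|_F\le C\|\Delta\bM\|_F$. So in both cases
\[
|\E Q_\bM|\le\hat\chi/N,\qquad\E|Q_\bM|^2\le C\hat\chi^2/N,\qquad\E|O_\bM|^2+\E|Q_\bM|^2\lesssim Z/N .
\]
Deleting the $Q_\bM$ changes $\Psi$ by a term linear in the $Q_\bM$, with the gradient evaluated at $(\tr\bM/n)_\bM$, plus a remainder $\lesssim(LZ)^C|Q|(|O|+|Q|)$. The change in the conditional mean of $\Psi$ is thus $\lesssim(LZ)^C\hat\chi/N$.

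Now replace the coordinates of $\bw_n$ in the $O_\bM$ by those of $\bw'$, one at a time. Each $O_\bM$ is real-affine in $w_i$, and the first two moments match. The $i$-th row and column of $\bM/n$ have squared norm at most $Ca_i$, where $a_i=\sum_j|\im\tR_{ii}(z_j)|/(nN)$. Taylor's formula bounds the total error by $(LZ)^C\sum_ia_i^{3/2}$, and
\[
\sum_ia_i^{3/2}\le\Big(\sum_ia_i\Big)^{1/2}\Big(\sum_ia_i^2\Big)^{1/2}\lesssim Z\hat\chi/N^2 .
\]
Taking expectations and using (\ref{cut}), we obtain $\E\Theta(\br_n)\lesssim L^C\sum_j\chi(z_j)+L^{-1/3}$. Optimizing over $L\ge L_0$ proves the lemma.
\end{proof}

Let $\omega_{n,\eta}$ be the Poisson extension of $\omega_n$ to height $\eta$. The density $f_{c_n}$ is at most $C(x-a_-)^{-1/2}$, and its derivative is at most $C\dist(x,\{a_\pm\})^{-3/2}$ in modulus. Hence $\|f_{c_n}(\cdot+t)-f_{c_n}\|_{4/3}\le C|t|^{1/4}$. For both choices of $\omega_n$ it follows that
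\begin{equation}\label{om}
\|\omega_{n,\eta}-\omega_n\|_{4/3}+\eta\|\nabla\omega_{n,\eta}\|_{4/3}\le C\eta^{1/4}.
\end{equation}
Define
\[
W_n(\eta)=\int|\eta D(x+i\eta)|^2\omega_n\,dx,\qquad\overline W_n(\eta)=\int_{a_-}^{a_+}\cV\big(pf_{c_n}(x)\eta\big)\,\omega_n\,dx .
\]

\begin{lem}\label{conc}
There is $\delta\in(0,1)$ such that $\E|W_n(\eta)-\overline W_n(\eta)|$

(i) is at most $C(n\eta)^\delta$ for $0<\eta\le1/n$;

(ii) is at most $C(\eta+1/(n\eta))^\delta$ for $1/n\le\eta\le1$;

(iii) tends to zero for $\eta=y/n$, for each fixed $y>0$.
\end{lem}

\begin{proof}
Write $Y(x)=\eta D(x+i\eta)$. The integral of $|Y|^2\omega_n$ over any set is bounded by $C$ times the squared $L^2$ norm of $Y$ on that set if $\omega_n=1$, and the squared $L^8$ norm if $\omega_n=f_{c_n}$.

(i) We have $\int|\im Y|\,dx\le2\pi p\eta$ and $\int|Y|^2dx=2\int|\im Y|^2dx$. Interpolation with (\ref{Lq}) gives $\E W_n\le C(n\eta)^\delta$. The bound for $\overline W_n$ follows from (\ref{V1}).

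For (ii) and (iii), use Theorem \ref{t3} within distance $\kappa$ of the edges, and (\ref{Lq}) on $O_\kappa$. They show that the complement of $I_\kappa$ contributes at most $C\kappa^\delta+C\kappa^{-C}\eta^\delta$ to $\E W_n+\overline W_n$. On $I_\kappa$ we have $\omega_n\lesssim1$. We shall use three identities. For real $E\in I_\kappa$, with $g(E)=g(E+i0)$,
\begin{equation}\label{P}
\mathcal P_E(s)=E\,(s-g(E))\,(s-\overline{g(E)}).
\end{equation}
With $s_*(z)=zn^{-1}\tr\bR(z)$,
\begin{equation}\label{dd}
\frac1n\tr\bA\bR_0^2=s_*'(z_0),\qquad\frac1n\tr\bA\bR_0\bR_j^2=\frac{s_*(z_0)-s_*(z_j)}{(z_0-z_j)^2}-\frac{s_*'(z_j)}{z_0-z_j}.
\end{equation}

(ii) Put $\epsilon=\eta+1/N$, which we may assume to be small. Take $E,E'\in I_\kappa$ with $|E-E'|\ge\sqrt\eta$. Apply Lemma \ref{loop} with
\[
z_0=E+i\eta,\quad z_1=\bar z_0,\quad z_2=E'+i\eta,\quad z_3=\bar z_2,\qquad\Phi=Y_1\big(Y_2Y_3-\tfrac1{2\beta}\big).
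\]
By Theorem \ref{t3} and Cauchy's formula, $\eta s_*'(z_j)\lesssim\epsilon$ in every $L^q(\Omega)$. Hence, by (\ref{P}) and (\ref{dd}), up to errors $\lesssim\epsilon$ in every $L^q(\Omega)$,
\[
N\mathcal P_{z_0}(s_0)=2iE\im g(E)\,Y_0,\qquad\frac{\eta^2}n\tr\bA\bR_0\bR_1^2=-\frac i2E\im g(E),
\]
and all other coefficients in (\ref{le}) vanish. Dividing by $2iE\im g(E)$, we get
\[
\E\Big(|Y(E)|^2-\frac1{2\beta}\Big)\Big(|Y(E')|^2-\frac1{2\beta}\Big)\lesssim\epsilon+\sum_{j=0,2}\big(\chi(z_j)^\delta+\chi(z_j)\big).
\]
Integrate over $E$ and $E'$ and use Lemma \ref{chi}. The strip $|E-E'|<\sqrt\eta$ contributes $\lesssim\sqrt\eta$. Thus
\[
\E\Big|\int_{I_\kappa}\Big(|Y|^2-\frac1{2\beta}\Big)\omega_n\,dx\Big|^2\lesssim\epsilon^\delta .
\]
By (\ref{V1}), $\cV(pf_{c_n}\eta)-1/(2\beta)\lesssim1/N$ on $I_\kappa$. Taking $\kappa$ to be a small power of $\epsilon$ proves (ii).

(iii) Fix $\kappa$, and let $c$ denote the limiting ratio. It suffices to show that every subsequence has a further subsequence along which, for almost all pairs $E,E'$ in the bulk,
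\begin{equation}\label{cov}
\E\big(|Y(E)|^2-\cV(cf_c(E)y)\big)\big(|Y(E')|^2-\cV(cf_c(E')y)\big)\to0 .
\end{equation}
Indeed, these expectations are bounded on $I_\kappa^2$, so we can integrate and then let $\kappa\to0$.

We use Lemmas \ref{chi} and \ref{loop} at the scale $1/n$. By Lemma \ref{chi} we may pass to a subsequence along which $\chi(E+\zeta/n)\to0$ for almost every $E$ in the bulk and all $\zeta$ in a countable dense set of nonreal numbers containing $\pm iy$. Fix two such points $E\ne E'$. Put $\sigma=\pi cf_c(E)$ and
\[
\hat s_n(\zeta)=\frac1\sigma\Big(\frac1n\tr\bR\Big(E+\frac\zeta{n\sigma}\Big)-\re g(E)\Big).
\]
This function is particle-generated, with poles $n\sigma(\lambda_j-E)$, where $\lambda_j$ are the eigenvalues of $\bA$. By Theorem \ref{t3}, for $\im\zeta>0$,
\begin{equation}\label{mic}
\|\hat s_n(\zeta)-i\|_{L^q(\Omega)}\le C_q/\im\zeta+o(1).
\end{equation}
So the pairs $(\hat s_n,Y(E'))$ are tight for locally uniform convergence. Any limit $(\hat s,Y')$ has all moments, and $\hat s$ is particle-generated.

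Apply Lemma \ref{loop} with the points $z_j=E+\zeta_j/(n\sigma)$ and the two further points $E'\pm iy/n$. Take $\Phi=\Phi_1(Y_1,\dots,Y_m)(1+a|Y(E')|^2)$, where $a\in\{0,1\}$ and $\Phi_1$ is any polynomial. By (\ref{dd}), the terms in which $|Y(E')|^2$ is differentiated tend to zero. By (\ref{P}) and (\ref{dd}), the other coefficients in (\ref{le}) converge to
\[
E\sigma^2\big(\hat s(\zeta_0)^2+1\big),\qquad E\sigma^2\hat s'(\zeta_0),\qquad E\sigma^3\partial_{\zeta_j}\frac{\hat s(\zeta_0)-\hat s(\zeta_j)}{\zeta_0-\zeta_j},
\]
while $Y_j$ converges to $\sigma(\hat s(\zeta_j)\mp i)$. Hence $\hat s$ satisfies (\ref{bhl}) under the probability measure with density proportional to $1+a|Y'|^2$. This holds first for a dense set of $(\zeta_0,\dots,\zeta_m)$, and then for all by continuity.

By Lemma \ref{bh}, the poles $x_j$ of $\hat s$ form the $\mathrm{Sine}_\beta$ process under both measures. By (\ref{mic}), $\hat s(iL)\to i$ in $L^2$ under both. Therefore $\hat s$ has no linear term, and
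\[
\hat s(i\sigma y)-i=\lim_{L\to\infty}\sum_j\Big(\frac1{x_j-i\sigma y}-\frac1{x_j-iL}\Big)\quad\text{in }L^2 .
\]
The sums have mean zero, so Lemma \ref{ff} gives $\E|\sigma y(\hat s(i\sigma y)-i)|^2=\cV(\sigma y/\pi)$ under both measures. The variable $\sigma y(\hat s(i\sigma y)-i)$ is the limit of $Y(E)$, and $\sigma y/\pi=cf_c(E)y$. Thus $|Y(E)|^2-\cV(cf_c(E)y)$ is asymptotically orthogonal to both $1$ and $|Y(E')|^2$. This proves (\ref{cov}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
1) Let $\cH_n(z)=-\pi^{-1}\im\int\log(z-x)\,dG_n(x)$. This is the Poisson extension of $G_n$, and $|\nabla\cH_n|=|D|/\pi$. Put
\[
\mathcal F(\eta)=\int\cH_n(x+i\eta)^2\,\omega_{n,\eta}(x)\,dx,\qquad\text{so that}\qquad\mathcal F(0+)=\int G_n^2\,\omega_n\,dx .
\]
Both $\cH_n$ and $\omega_{n,\eta}$ are harmonic, and the integral of a second $x$-derivative vanishes. Hence
\[
\mathcal F''(\eta)=\int\Big(\frac2{\pi^2}|D|^2\omega_{n,\eta}+4\cH_n\nabla\cH_n\cdot\nabla\omega_{n,\eta}\Big)dx .
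\]
For $0<\eta_1<1$, Taylor's formula gives
\begin{equation}\label{tay}
\mathcal F(0+)=\mathcal F(\eta_1)-\eta_1\mathcal F'(1)+\int_0^1\min(\eta,\eta_1)\,\mathcal F''(\eta)\,d\eta .
\end{equation}
Write $o_*$ for a quantity that tends to zero in probability when first $n\to\infty$ and then $\eta_1\to0$.

By Lemma \ref{lq}, $\mathcal F'(1)$ and $\|\cH_n(\cdot+i)\|_8$ are tight. By (\ref{Lq}), the norm $\|\cH_n(\cdot+i\eta)-\cH_n(\cdot+i)\|_8$ has second moment at most $C\log^2(1/\eta)$. We now apply H\"older's inequality with exponents $8,8,4/3$, together with (\ref{om}) and (\ref{Lq}). In (\ref{tay}) this lets us replace $\mathcal F''(\eta)$ by $2W_n(\eta)/(\pi\eta)^2$, replace $\mathcal F(\eta_1)$ by $\int\cH_n(x+i\eta_1)^2\omega_n\,dx$, and drop $\eta_1\mathcal F'(1)$, at a cost $o_*$.

Next we replace $W_n$ by $\overline W_n$. Fix a large $L$. Parts (i) and (iii) of Lemma \ref{conc} and dominated convergence show that
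\[
\int_0^{L/n}\E|W_n-\overline W_n|\,\frac{d\eta}\eta\to0 .
\]
By part (ii),
\[
\int_{L/n}^1\min(\eta,\eta_1)\,\E|W_n-\overline W_n|\,\frac{d\eta}{\eta^2}\le C(\eta_1^\delta+L^{-\delta}).
\]
So this replacement also costs $o_*$. Extending the integral of $\overline W_n$ to $\eta\in(0,\infty)$ costs $O(\eta_1)$. By (\ref{V2}) and dominated convergence,
\begin{equation}\label{main}
\int G_n^2\omega_n\,dx=\int\cH_n(x+i\eta_1)^2\omega_n\,dx+\frac1{\beta\pi^2}\int_{a_-}^{a_+}\big(\log(4\pi pf_{c_n}\eta_1)+\gamma+k_\beta\big)\omega_n\,dx+o_* .
\end{equation}

We compare the last integral with the centering. By (\ref{ids}), $1-|\vt|^2=\eta/(\eta+v)$. As $\eta\downarrow0$, the product $|1-\vt^2|(\eta+v)$ tends to $2\sqrt c\sin^2\varphi$ for $x\in(a_-,a_+)$, and $\cC(x+i\eta)\to0$ for $x\notin[a_-,a_+]$. Both the logarithm of the product inside and $\cC$ outside are dominated by $C\ell(x)/(1+x^2)$. Thus
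\[
\int\cC(x+i\eta_1)\,\omega\,dx=\frac1{\beta\pi^2}\int_{a_-}^{a_+}\log\frac{2\sqrt c\sin^2\varphi}{\eta_1}\ \omega\,dx+o(1).
\]
Since $4\pi f_c\cdot2\sqrt c\sin^2\varphi=8\sin^3\varphi/x$, equation (\ref{main}) becomes
\[
\int(G_n^2-\sigma_n^2)\,\omega_n\,dx=\int\cH_n(x+i\eta_1)^2\omega_n\,dx-\int\cC(x+i\eta_1)\,\omega\,dx+o_* .
\]
By Lemma \ref{lq}, the difference of the two integrals on the right converges in distribution to $R_\omega(\eta_1)=\int(\cH^2-\cC)(x+i\eta_1)\,\omega\,dx$, jointly for finitely many values of $\eta_1$. The left side does not depend on $\eta_1$. Using two values, we see that $R_\omega(\eta_1)$ is Cauchy in probability as $\eta_1\to0$. Part 1) now follows from Theorem 3.2 of Billingsley (1999).

2) Under $\mathbf H_0$ we have $\xi_k=O(k)$ almost surely. By (\ref{log}) and harmonic continuation, on the whole upper half-plane,
\[
\cH=\frac2\pi\sum_{k\ge1}\frac{\xi_k\im\vt^k}k,\qquad\cC=\frac2{\beta\pi^2}\sum_{k\ge1}\frac{(\im\vt^k)^2}k .
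\]
Let $R_\omega(m,\eta)$ be $R_\omega(\eta)$ with both series truncated at $k=m$. As $\eta\downarrow0$, $\im\vt^k$ tends to $-\sin k\varphi$ on $[a_-,a_+]$ and to $0$ elsewhere. So $R_\omega(m,\eta)$ tends to the $m$-th partial sum in (\ref{null}). It suffices to show that $R_\omega(m,\eta)\to R_\omega(\eta)$ in $L^2$ as $m\to\infty$, uniformly in $\eta\le1$.

By Wick's formula, this holds if the mean of the truncated series for $\cH$ converges in $L^2(\omega)$ and its covariance kernel converges in $L^2(\omega\otimes\omega)$, uniformly in $\eta$. Summation by parts gives
\[
\Big|\sum_{k>m}\frac{w^k}k\Big|\le C|w|\log\Big(1+\frac1{m|1-w|}\Big),\qquad|w|<1 .
\]
For the mean we need $w=\vt^2$, where $|1-w|\ge C^{-1}\min(1,\dist(x,\{a_\pm\}))$. For the kernel we need $w=\vt\vt'$ and $w=\vt\bar\vt'$ with $\vt'=\vt(x'+i\eta)$, where $|1-w|\ge C^{-1}\min(1,|x-x'|)$. Since $|\vt|\le C/(1+|x|)$, dominated convergence completes the proof.
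\end{proof}

{\small
\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Bai, Z. D. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32.
\item Bai, Z. D. and Silverstein, J. W. (2010). \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer.
\item Bao, Z. and He, Y. (2019). On Cram\'er--von Mises statistic for the spectral distribution of random matrices. arXiv:1911.04151.
\item Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley.
\item Bourgade, P. and Huang, J. (2026). Loop equations characterize random matrix statistics. arXiv:2607.07617.
\item Cacciapuoti, C., Maltsev, A. and Schlein, B. (2015). Bounds for the Stieltjes transform and the density of states of Wigner matrices. \emph{Probab. Theory Related Fields} 163.
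\item Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8.
\item Cipolloni, G. and Lopatto, P. (2026). Sobolev convergence of log-determinants for smooth Wigner matrices. arXiv:2605.27222.
\item Fan, Z., Ma, R., Paquette, E. and Wang, Z. (2026). Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
\item Freedman, D. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3.
\item G\"otze, F., Naumov, A. and Tikhomirov, A. (2019). Local semicircle law under fourth moment condition. arXiv:1904.08723.
\item He, Y., Huang, J. and Wang, X. (2026). Bulk universality of random regular graphs. arXiv:2610.08127.
\item Huang, J. and Landon, B. (2019). Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175.
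\item Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91.
\item Kafetzopoulos, A. and Maltsev, A. (2022). Local Marchenko--Pastur law at the hard edge of the sample covariance ensemble. arXiv:2206.01971.
\item Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169.
\item Landon, B. and Sosoe, P. (2022). Almost-optimal bulk regularity conditions in the CLT for Wigner matrices. arXiv:2204.03419.
\item Ma, R. and Misiakiewicz, T. (2026). The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
\item Marchenko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR Sb.} 1.
\item Mehta, M. L. (2004). \emph{Random Matrices}, 3rd ed. Elsevier.
\item Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171.
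\item Najim, J. and Yao, J. (2016). Gaussian fluctuations for linear spectral statistics of large random covariance matrices. \emph{Ann. Appl. Probab.} 26.
\item Pan, G., Gao, J., Yang, Y. and Guo, M. (2012). Independence test for high dimensional random vectors. arXiv:1205.6607.
\item Pan, G. and Zhou, W. (2008). Central limit theorem for signal-to-interference ratio of reduced rank linear receiver. \emph{Ann. Appl. Probab.} 18.
\item Pillai, N. and Yin, J. (2014). Universality of covariance matrices. \emph{Ann. Appl. Probab.} 24.
\item Rotar', V. I. (1979). Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} 9.
\item Shcherbina, M. (2011). Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. arXiv:1101.3249.
\item Sosoe, P. and Wong, P. (2013). Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices. \emph{Adv. Math.} 249.
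\item \emph{Tracy--Widom--Airy statistics at each spectral edge for sample covariance matrices with non-linear data} (2026). arXiv:2612.21535.
\item von Soosten, P. and Warzel, S. (2019). Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24.
\item Wang, Q. and Yao, J. (2013). On the sphericity test with large-dimensional observations. \emph{Electron. J. Stat.} 7.
\end{list}}
\end{document}
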